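# Exact stability threshold and lane formation in ensembles of chiral active particles with distance-dependent higher-order interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronization transitions of chiral active particles are often located by assuming that the particles stay uniformly distributed in space. This article removes that assumption for the Vicsek-Kuramoto model with distance-dependent pairwise and triadic interactions, and obtains the exact dispersion relation of the asynchronous state for any frequency distribution. Besides the Kuramoto mode, it contains a stationary mode that sorts the particles by chirality into counter-flowing lanes. For sufficiently large boxes, the exact transition point is proved to be the smaller of the two thresholds, and to separate nonlinear stability from nonlinear instability. As the box grows at fixed interaction range, the critical effective coupling tends to $2D$, where $D$ is the angular noise strength, instead of the value $2(D+\gamma)$ predicted for Lorentzian frequencies of width $\gamma$. Without noise, the asynchronous state is linearly unstable at every positive coupling. For Lorentzian frequencies, the lanes bifurcate supercritically for every triadic coupling strength, and their amplitude grows linearly with the distance from threshold.

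## I. Introduction

The Vicsek and Kuramoto models [1,2] describe order that emerges from alignment, in moving particles and in fixed oscillators, respectively. They meet in ensembles of chiral active particles, where each particle has a natural frequency and its phase is also its direction of motion. For globally coupled oscillators with noise $D$ and Lorentzian frequencies of width $\gamma$, the asynchronous state loses stability at coupling $2(D+\gamma)$ [3]. It is natural to ask how much of this result survives self-propulsion.

For particles of identical chirality, the leading instability is spatially homogeneous and its threshold is independent of the frequency [4,5]. Nonlinear stability of the uniform state has been studied for achiral particles [6]. With heterogeneous chiralities, simulations show self-sorting, vortices and condensates [7–10]. Finite-wavelength instabilities have also been found in truncated or phenomenological field equations for two species [7–9,11]. No priority is claimed here for the sorting mechanism or for its two-species description. Those analyses, however, do not give the threshold of the full kinetic equation for a distribution of frequencies.

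Higher-order interactions add a further ingredient, since they can make synchronization explosive [12]. Biswas, Burada and Patra [13] recently combined them with self-propulsion, chirality and a distance-dependent kernel. Using a spatial uniformity ansatz and the Ott-Antonsen reduction [14], they predicted the transition point $2(D+\gamma)/\beta_0$, where $\beta_0$ is the spatial mean of the kernel. They also predicted an explosive onset for strong triadic coupling. Their simulations departed from these predictions at short interaction range, which they attributed to clustering.

In this context, the present work treats the model of Ref. [13] without the ansatz and without truncating the angular harmonics. It determines when the predicted transition point is correct, what replaces it otherwise, and which state bifurcates there. The remainder of the paper is organized as follows. Sec. II introduces the model. Sec. III derives the dispersion relation and states four results, whose longer proofs are given in the appendices. Sec. IV applies them to the simulations reported in Ref. [13], and Sec. V concludes.

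## II. Mathematical Model

Consider $N$ particles in a periodic square of side $L$, moving with speed $v_0>0$ along $\mathbf e(\psi)=(\cos\psi,\sin\psi)$. Their dynamics are [13]

$$
\begin{aligned}
\dot{\mathbf r}_i&=v_0\,\mathbf e(\psi_i),\\
\dot\psi_i&=\omega_i+\frac{\sigma_{\rm P}}{N}\sum_jF(d_{ij})\sin(\psi_j-\psi_i)
+\frac{\sigma_{\rm T}}{N^2}\sum_{j,l}F(d_{ij})F(d_{il})\sin(2\psi_l-\psi_j-\psi_i)+\sqrt{2D}\,\eta_i .
\end{aligned}\tag{1}
$$

Here, $d_{ij}$ is the minimum-image distance, $F(d)=\exp(-d^2/d_0^2)$ with $d_0=L/k$, and the $\eta_i$ are independent unit white noises. The couplings are $\sigma_{\rm P}>0$ and $\sigma_{\rm T}=\sigma_{\rm R}\sigma_{\rm P}$, with $\sigma_{\rm R}$ any real number. The frequencies follow a probability distribution $G$, and $\langle\cdot\rangle$ denotes the average over it. A Lorentzian $G$ has center $\Omega$ and half-width $\gamma>0$. Unless stated otherwise, $G$ is arbitrary and $D>0$.

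All results concern the large-ensemble limit. It is described by a density $f(\mathbf r,\psi,t|\omega)\ge0$, normalized to have mean one over $(\mathbf r,\psi)$ for each $\omega$, which obeys

$$
\partial_tf=\mathcal Lf-\partial_\psi(Uf),\qquad
\mathcal L=-v_0\,\mathbf e\cdot\nabla-\omega\,\partial_\psi+D\,\partial_\psi^2 .\tag{2}
$$

The torque $U$ and the local order parameters $Z_n$ are

$$
U=\operatorname{Im}(He^{-i\psi}),\quad H=\sigma_{\rm P}Z_1+\sigma_{\rm T}Z_2Z_1^*,\quad
Z_n=\mathcal F\langle\mu_n\rangle,\quad \mu_n=\int_0^{2\pi}e^{in\psi}f\,\frac{d\psi}{2\pi},\tag{3}
$$

where $\mathcal F$ is convolution with $F/L^2$. Since $|Z_n|\le1$ and $F$ is Lipschitz, square-integrable initial data give unique global solutions. The asynchronous state is $f=1$. The symbol $\|\cdot\|$ denotes the $L^2$ norm with respect to the uniform probability measure in $(\mathbf r,\psi)$ and $G$ in $\omega$.

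On a wavevector $\mathbf q=(2\pi/L)(n_1,n_2)$, the operator $\mathcal F$ multiplies by

$$
\beta_{\mathbf q}=b_{n_1}b_{n_2},\qquad b_n=\int_{-1/2}^{1/2}e^{-k^2u^2}\cos(2\pi nu)\,du .\tag{4}
$$

Thus $\beta_0=b_0^2$ is the function $\beta(k)$ of Ref. [13]. Among nonzero wavevectors, the largest value is $\beta_1\equiv b_0b_1>0$. It is attained only at the four shortest ones, of length $q_1=2\pi/L$ (Appendix A).

## III. Analytical Insights

### A. Dispersion relation

Write $f=1+g$, and let $P$ project onto the harmonics $e^{\pm i\psi}$. Then Eq. (2) becomes

$$
\partial_tg=\mathcal Lg+\tfrac12\sigma_{\rm P}\,\mathcal FP\langle g\rangle-\partial_\psi\mathcal N,\qquad
\mathcal N=Ug+\sigma_{\rm T}\operatorname{Im}(Z_2Z_1^*e^{-i\psi}),\tag{5}
$$

where $\mathcal N$ is at least quadratic in $g$. Fix $\mathbf q$, measure $\psi$ from its direction, and set

$$
\kappa=v_0|\mathbf q|/2,\qquad s=\sigma_{\rm P}\beta_{\mathbf q}/2,\qquad \epsilon_{\mathbf q}=\kappa^2/4D^2 .
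$$

In angular harmonics, the equation $(\lambda-\mathcal L)g=y$ reads

$$
(\lambda+Dn^2+in\omega)\,g_n+i\kappa\,(g_{n-1}+g_{n+1})=y_n .\tag{6}
$$

If $y=Py$, then $g_0=-i\kappa(g_1+g_{-1})/\lambda$. The higher harmonics are eliminated exactly by the continued-fraction method [15], which gives $g_{\pm2}=-i\kappa\,m_\pm g_{\pm1}$ with

$$
m_\pm(\lambda,\omega)=\cfrac{1}{\lambda+4D\pm2i\omega+\cfrac{\kappa^2}{\lambda+9D\pm3i\omega+\cdots}} .\tag{7}
$$

Now take the longitudinal and transverse combinations $(g_1\pm g_{-1})/\sqrt2$. In these coordinates, $P(\lambda-\mathcal L)^{-1}P=\mathsf M^{-1}$, where

$$
\mathsf M=\begin{pmatrix}S+2\kappa^2/\lambda&T\\ T&S\end{pmatrix},\qquad
\begin{aligned}S&=\lambda+D+\tfrac12\kappa^2(m_++m_-),\\ T&=i\omega+\tfrac12\kappa^2(m_+-m_-).\end{aligned}\tag{8}
$$

Consequently, the linearization of Eq. (5) has a growing mode $e^{\lambda t+i\mathbf q\cdot\mathbf r}$ exactly when

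$$
\Delta_{\mathbf q}(\lambda)\equiv\det\left[1-s\,\chi_{\mathbf q}(\lambda)\right]=0,\qquad \chi_{\mathbf q}=\langle\mathsf M^{-1}\rangle .\tag{9}
$$

Appendix A establishes three properties on the half-plane $\operatorname{Re}\lambda\ge0$:

1. $\Delta_{\mathbf q}$ is continuous, analytic in the interior, real for real $\lambda$, and tends to one at infinity.
2. $\|\mathsf M^{-1}\|\le1/D$, and $\Delta_{\mathbf q}$ has no zero if $s<D$.
3. The function $h(\omega)=D+\kappa^2\operatorname{Re}m_+(0,\omega)$ satisfies $D\le h\le D(1+\epsilon_{\mathbf q})$ and tends to $D$ as $|\omega|\to\infty$.

### B. Transition point

Let $\sigma^c_{\rm P}$ be the infimum of the couplings at which some $\Delta_{\mathbf q}$ has a zero with $\operatorname{Re}\lambda\ge0$. Let $\sigma_{\rm K}$ be the same quantity restricted to $\mathbf q=0$, where $\chi_0$ has eigenvalues $\langle(\lambda+D\pm i\omega)^{-1}\rangle$. For a Lorentzian, the zeros at $\mathbf q=0$ are $\lambda=s-D-\gamma\mp i\Omega$. Hence

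$$
\sigma_{\rm K}=2(D+\gamma)/\beta_0,\tag{10}
$$

which is the prediction of Ref. [13].

For $\mathbf q\neq0$, however, the entry $2\kappa^2/\lambda$ in Eq. (8) diverges as $\lambda\to0$. Therefore $\mathsf M^{-1}\to\operatorname{diag}(0,1/h)$, and

$$
\Delta_{\mathbf q}(0)=1-s/s_*,\qquad s_*(\mathbf q)=\langle1/h\rangle^{-1}\in[D,\,D(1+\epsilon_{\mathbf q})].\tag{11}
$$

Since $\Delta_{\mathbf q}(+\infty)=1$, a mode with $\beta_{\mathbf q}>0$ has a real positive growth rate whenever $\sigma_{\rm P}$ exceeds

$$
\sigma_\perp(\mathbf q)=\frac{2}{\beta_{\mathbf q}\,\langle1/h\rangle}.\tag{12}
$$

At threshold this mode is polarized perpendicular to $\mathbf q$, so it describes counter-flowing lanes.

The spread of frequencies is almost absent from Eq. (11), for a simple reason. The number of particles with each frequency is conserved, so a stationary mode carries no flux along $\mathbf q$ at any $\omega$. A density gradient proportional to $\omega$ builds up and cancels the rotation of the transverse polarization. The dephasing that produces $\gamma$ in Eq. (10) is thereby removed.

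It remains to decide whether an oscillatory mode can become unstable first. For this purpose, define

$$
\delta_1=\lambda_{\min}\left\langle\frac1{\omega^2+D^2}\begin{pmatrix}\omega^2&\omega D\\ \omega D&D^2\end{pmatrix}\right\rangle,\qquad
\delta_2=1-\sup_{\nu\in\mathbb R}\left|\left\langle\frac{D}{D+i(\nu+\omega)}\right\rangle\right|,
$$

where $\lambda_{\min}$ is the smaller eigenvalue. Both numbers are positive unless all particles have the same frequency. For a Lorentzian, both are at least $D\gamma/[(D+\gamma)^2+\Omega^2]$ (Appendix A). Finally, let $\epsilon_1=(\pi v_0/2DL)^2$ be the value of $\epsilon_{\mathbf q}$ at $|\mathbf q|=q_1$. Let $Q$ be the finite set of $\mathbf q\ne0$ with $(1+\epsilon_1)\beta_{\mathbf q}\ge\beta_1$.

**Result 1 (exact threshold).** *For every $G$ and all parameter values with $D>0$,*

$$
\min\left\{\sigma_{\rm K},\frac{2D}{\beta_1}\right\}\le\sigma^c_{\rm P}\le\min\left\{\sigma_{\rm K},\frac{2D(1+\epsilon_1)}{\beta_1}\right\}.\tag{13}
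$$

*Suppose, in addition, that*

$$
10\,\epsilon_{\mathbf q}\le\min\{\delta_1,\delta_2\}\quad\text{for all }\mathbf q\in Q .\tag{14}
$$

*Then*

$$
\sigma_{\rm P}^c=\min\Big\{\sigma_{\rm K},\ \min_{\mathbf q\in Q}\sigma_\perp(\mathbf q)\Big\}.\tag{15}
$$

*Unless $G$ is a point mass, Eq. (14) holds for all sufficiently large $L$, whether $k$ or $d_0$ is held fixed.*

The lower bound in Eq. (13) follows from property 2. The upper bound follows from Eqs. (11) and (12) at $|\mathbf q|=q_1$. Eq. (15) is proved in Appendix B.

Two consequences follow from Eq. (13) alone. First, $\beta_1/\beta_0\to1$ and $\epsilon_1\to0$ as $L\to\infty$ at fixed $d_0$, while $\sigma_{\rm K}\ge2D/\beta_0$. Hence

$$
\beta_0\,\sigma^c_{\rm P}\to2D\qquad\text{for every frequency distribution.}\tag{16}
$$

For a Lorentzian, Eq. (10) therefore overestimates the transition point of a large system by the factor $1+\gamma/D$. Equivalently, the critical noise is $\beta_0\sigma_{\rm P}/2$ rather than $\beta_0\sigma_{\rm P}/2-\gamma$.

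Second, in a finite box with Lorentzian frequencies,

$$
\sigma^c_{\rm P}=\sigma_{\rm K}\ \text{ if }\ \frac{b_1}{b_0}\le\frac{D}{D+\gamma},\qquad
\sigma^c_{\rm P}<\sigma_{\rm K}\ \text{ if }\ \frac{b_1}{b_0}>\frac{(1+\epsilon_1)D}{D+\gamma}.\tag{17}
$$

The first inequality justifies the prediction of Ref. [13] for long-range interactions, and the second shows where it fails.

These thresholds also govern the full nonlinear equation, including its triadic term.

**Result 2 (nonlinear stability and instability).** *Let $G$ and $\sigma_{\rm R}$ be arbitrary.*

*(a) If $\sigma_{\rm P}<\sigma^c_{\rm P}$, every solution with sufficiently small $\|g(0)\|$ satisfies $\|g(t)\|\le C\|g(0)\|$ and $\|g(t)\|\to0$.*

*(b) Suppose that some $\Delta_{\mathbf q}$ has a zero with positive real part, and let $\Lambda_0$ be the largest such real part. For every small $\theta>0$, there is a solution with $\|g(0)\|=O(\theta)$ for which $\max_{\mathbf r}|Z_1|$ reaches a positive constant, independent of $\theta$, by the time $\Lambda_0^{-1}\ln(1/\theta)+O(1)$.*

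For a Lorentzian satisfying Eq. (14), case (b) applies to every $\sigma_{\rm P}>\sigma^c_{\rm P}$, so the dichotomy is sharp. The proof in Appendix C needs no spectral gap and no moment of $G$. This matters because rapidly rotating particles diffuse arbitrarily slowly in space.

### C. Growth rates and the noiseless limit

The lane instability is slow. Take a Lorentzian $G$, fix $s\in(D,D+\gamma)$, and put $\lambda=2D\kappa^2/(\zeta^2-D^2)$ with $\zeta>D$. As $\kappa\to0$, the matrix $\mathsf M$ tends to $\begin{pmatrix}\zeta^2/D&i\omega\\ i\omega&D\end{pmatrix}$. Dominated convergence and the identity $\langle(\zeta+i\omega)^{-1}\rangle=(\zeta+\gamma+i\Omega)^{-1}$ then give

$$
\Delta_{\mathbf q}\to\frac{\Omega^2-\left[\zeta(\zeta+\gamma)/D-s\right]\left[s-D-D\gamma/\zeta\right]}{(\zeta+\gamma)^2+\Omega^2}.\tag{18}
$$

The first bracket is positive and increasing in $\zeta$. The second increases from a negative to a positive value. Thus the right-hand side changes sign at exactly one $\zeta>D$, and at this value there is a real eigenvalue

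$$
\lambda=\frac{Dv_0^2|\mathbf q|^2}{2(\zeta^2-D^2)}\,[1+o(1)] .\tag{19}
$$

For $\Omega=0$, the root is $\zeta=D\gamma/(s-D)$.

The order parameter equation of Ref. [13] is exact on homogeneous states when $D=0$. Yet it is in this case that Eq. (10) fails most severely.

**Result 3 (no threshold without noise).** *Let $D=0$, and let $G$ have a density. For all $\sigma_{\rm P}$, $k$, $L$ and $v_0>0$, each $\mathbf q\ne0$ with $\beta_{\mathbf q}>0$ has a real positive eigenvalue. As $\sigma_{\rm P}\to0$, it satisfies*

$$
\lambda=\sigma_{\rm P}\beta_{\mathbf q}\left\langle J_1^2\!\left(v_0|\mathbf q|/\omega\right)\right\rangle[1+o(1)],\tag{20}
$$

*where $J_1$ is the Bessel function.*

Since $\beta_1>0$, the linear transition point is zero, however long the interaction range. The proof is given in Appendix D.

### D. Nature of the transition

The reduced equation of Ref. [13] predicts an explosive onset when $\sigma_{\rm R}\beta_0>1$. The lane bifurcation behaves differently.

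**Result 4 (supercritical onset of lanes).** *Let $G$ be Lorentzian and $D>0$. Suppose that $Q$ contains only the four shortest wavevectors, as it does for large $L$ at fixed $k$. Evaluate $s_*$ and $\sigma_\perp$ at these wavevectors.*

*For every $\sigma_{\rm R}$, a connected set of stationary solutions of Eq. (2), depending on position only through $x$, bifurcates from $f=1$ at $\sigma_{\rm P}=\sigma_\perp$. Near this point, their mean field is*

$$
H=ia\sin(q_1x)+O(a^2\ln|a|^{-1}),
$$

*and the real amplitude $a$ obeys*

$$
\frac{\sigma_{\rm P}}{\sigma_\perp}=1+\frac{c_0\,\gamma\,s_*}{\pi v_0q_1D^2}\,|a|+o(a),\qquad
c_0=\int_{-\infty}^{\infty}\frac{I_2(\xi)}{\xi^2I_0(\xi)}\,d\xi>0,\tag{21}
$$

*where $I_n$ are the modified Bessel functions. The global Kuramoto order parameter of these states is zero. As $a\to0$ with $\xi=a\omega/(v_0q_1D)\neq0$ fixed, the spatial density of particles with frequency $\omega$ converges weakly to $e^{\xi\cos q_1x}/I_0(\xi)$.*

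Particles of opposite chirality thus collect at alternate shear layers between the lanes. The amplitude grows linearly in $\sigma_{\rm P}-\sigma_\perp$, rather than as a square root. This is because the fraction $O(|a|)$ of particles with $|\omega|\gtrsim1/|a|$ is already strongly sorted. The triadic interaction enters at higher order and cannot reverse the direction of the bifurcation. The proof is given in Appendix E.

## IV. Comparison with reported simulations

No simulations were performed for this article, but the results can be evaluated at the parameters of Ref. [13]. Its scan over $k$ uses $(\Omega,\gamma,D)=(1,1,0.5)$, $v_0=1$ and $L=32$. Here $\epsilon_1=(\pi/32)^2<0.0097$, so Eq. (13) fixes the transition point to within one percent. The estimates of $b_n$ in Appendix A give the following values.

| $k$ | $b_1/b_0$ | $\sigma^c_{\rm P}/\sigma_{\rm K}$ | First instability |
|---|---|---|---|
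| 2 | below 0.27 | 1 | homogeneous |
| 5 | 0.674 | 0.49–0.50 | lanes |
| 10 | 0.906 | 0.37 | lanes |
| 15 | 0.957 | 0.35 | lanes |

In the last three rows, $Q$ contains only the shortest wavevectors, and $10\epsilon_1<0.1<\min\{\delta_1,\delta_2\}$. Hence Eq. (15) and Result 4 both apply.

Ref. [13] reports agreement with Eq. (10) at $k=2$ and deviations at $k=10$ and $15$, in line with the table. It also reports agreement at $k=5$, where the true threshold is only half of the predicted one. The slow growth offers an explanation. At $k=5$ and $\sigma_{\rm P}=0.9\,\sigma_{\rm K}$, one has $s\approx0.91$ and $\zeta\approx1.72$, so the leading term of Eq. (19) gives $1/\lambda\approx280$. The sweeps in Ref. [13] last $1100$ steps of size $10^{-2}$, that is, $11$ time units. Moreover, the global order parameter measured there vanishes on the lanes. A direct test would require much longer runs that monitor the Fourier component of $Z_1$ at $q_1$.

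## V. Summary and Outlook

To summarize, the stability of the asynchronous state in the Vicsek-Kuramoto model with pairwise and triadic interactions has been determined without assuming spatial uniformity. The transition point is bracketed for all parameters with $D>0$ by Eq. (13), and is given exactly by Eq. (15) under an explicit condition that holds in large boxes. It is also the threshold for nonlinear stability under small perturbations. The Kuramoto value is correct for long-range interactions with enough noise. In a large system with local interactions, frequency heterogeneity does not delay the instability at all. For Lorentzian frequencies, chirality-sorted lanes bifurcate continuously at the new threshold, whatever the triadic coupling.

Several questions remain open. The stability of the lanes, in particular against two-dimensional vortex patterns, has not been determined. A synchronized state of finite amplitude may coexist with them, so Result 4 does not exclude hysteresis. Result 3 is a linear statement, and corrections at finite $N$ have not been considered.

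## Appendix A: Kernel coefficients and the response matrix

Let $F_k(u)=e^{-k^2u^2}$. For $n\ge1$, integration by parts gives

$$
b_n=\frac1{\pi n}\int_0^{1/2}[-F_k'(u)]\sin(2\pi nu)\,du .
$$

Since $|\sin n\vartheta|<n\sin\vartheta$ on $(0,\pi)$ for $n\ge2$, it follows that $|b_n|<b_1<b_0$. This proves the statement after Eq. (4). The same formula gives $b_1\le(1-e^{-k^2/4})/\pi$. Extending the integral in Eq. (4) to the real line gives

$$
b_n=\frac{\sqrt\pi}{k}\left(e^{-\pi^2n^2/k^2}+\theta_n\right),\qquad|\theta_n|\le\operatorname{erfc}(k/2).\tag{A1}
$$

Next, let $\mathsf J$ be the tridiagonal operator on the indices $n\ge2$, with diagonal entries $Dn^2+in\omega$ and off-diagonal entries $i\kappa$. Eq. (7) is the expansion of the matrix element $m_+=[(\lambda+\mathsf J)^{-1}]_{22}$.

The Hermitian part of $\mathsf J$ is at least $4D$. Reversing $\omega$ conjugates $\mathsf J$, up to the unitary map $g_n\mapsto(-1)^ng_n$. With $\varphi(t)=[e^{-t\mathsf J}]_{22}$, this gives

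$$
m_+=\int_0^\infty e^{-\lambda t}\varphi\,dt,\qquad m_-=\int_0^\infty e^{-\lambda t}\varphi^*\,dt,\qquad|\varphi(t)|\le e^{-4Dt}.\tag{A2}
$$

For $\operatorname{Re}\lambda\ge0$, one therefore has $|m_\pm|\le1/4D$, and also $\operatorname{Re}m_\pm\ge0$ by the positivity of the Hermitian part. The next tail of the continued fraction is likewise bounded by $1/9D$, so $m_+(0,\omega)\to0$ as $|\omega|\to\infty$. This proves property 3.

In the basis $e^{\pm i\psi}$,

$$
\mathsf M=\operatorname{diag}(\lambda+D\pm i\omega+\kappa^2m_\pm)+\frac{\kappa^2}{\lambda}\begin{pmatrix}1&1\\1&1\end{pmatrix}.\tag{A3}
$$

Its Hermitian part is at least $D$. Hence $\|\mathsf M^{-1}\|\le1/D$, and $\chi_{\mathbf q}$ has nonnegative Hermitian part. The first fact excludes zeros of $\Delta_{\mathbf q}$ for $0\le s<D$, and the second excludes them for $s<0$. This proves property 2.

For each $\omega$, the matrix $\mathsf M^{-1}$ is continuous on the closed half-plane and vanishes at infinity. Dominated convergence transfers both properties to $\chi_{\mathbf q}$. For real $\lambda$, Eq. (A2) makes $S$ real and $T$ imaginary, so $\Delta_{\mathbf q}$ is real. This proves property 1.

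Finally, the matrix defining $\delta_1$ has trace one, so $\delta_1$ lies between its determinant and $1/2$. For a Lorentzian, that determinant equals $D\gamma/[(D+\gamma)^2+\Omega^2]$, while $\delta_2=\gamma/(D+\gamma)$ is larger.

## Appendix B: Excluding oscillatory instabilities

Suppose that $\sigma_{\rm P}$ is below the right-hand side of Eq. (15). Every nonzero $\mathbf q\notin Q$ then has $s<D$, and so has no zero. Fix $\mathbf q\in Q$, use time units with $D=1$, and write $\epsilon=\epsilon_{\mathbf q}$. By Eq. (14), $\epsilon\le1/20$.

It suffices to exclude zeros $\lambda=i\nu$ for all $0\le s<s_*$. By the argument principle, the number of zeros in the right half-plane then keeps its value at $s=0$, which is zero. The point $\nu=0$ is excluded by Eq. (11).

**The range $|\nu|\ge1$.** Let $\mathsf M_0$ be the matrix in Eq. (A3) with $\kappa=0$. Then $\|\mathsf M-\mathsf M_0\|\le\epsilon+8\epsilon$, and both inverses have norm at most one. Hence $\|\chi_{\mathbf q}\|\le1-\delta_2+9\epsilon\le1-\epsilon$. It follows that $s\|\chi_{\mathbf q}\|\le(1+\epsilon)(1-\epsilon)<1$.

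**The range $0<|\nu|\le1$.** Eq. (A2) gives

$$
|S-h-i\nu|\le\frac{\epsilon|\nu|}{4},\quad|\operatorname{Re}S-h|\le\frac{\epsilon\nu^2}{16},\quad|T-i\omega|\le\epsilon,\quad|\operatorname{Re}T|\le\frac{\epsilon|\nu|}{4}.\tag{B1}
$$

Suppose that $s\chi_{\mathbf q}\mathbf c=\mathbf c$ for a unit vector $\mathbf c=(c_1,c_2)$. Put $\mathbf u(\omega)=s\mathsf M^{-1}\mathbf c$, so that $\langle\mathbf u\rangle=\mathbf c$ and $\langle\mathbf u^\dagger\mathsf M\mathbf u\rangle=s$. Taking real parts shows that $\|\mathbf u\|^2\le s\le1.05$.

Let $w=s_*/h$, which satisfies $\langle w\rangle=1$ and $|w-1|\le\epsilon$. Write $\mathbf u=w\mathbf c+\tilde{\mathbf u}$ and $V=\|\tilde{\mathbf u}\|^2$. Since $\langle\tilde{\mathbf u}\rangle=0$,

$$
\langle h|\mathbf u|^2\rangle=s_*+\langle h|\tilde{\mathbf u}|^2\rangle\ge s_*+V .
$$

The Hermitian part of $\mathsf M$ has diagonal entries $\operatorname{Re}S$ and off-diagonal entries $\operatorname{Re}T$. Eq. (B1) therefore yields

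$$
V+(s_*-s)\le\frac{\epsilon\nu^2}{16}\|\mathbf u\|^2+\frac{\epsilon|\nu|}{2}\|u_1\|\,\|u_2\| .\tag{B2}
$$

In particular, $V\le\epsilon/3$.

The next step bounds $|\nu|$ and $\|u_1\|$ by multiples of $\sqrt V$. The second row of $\mathsf M\mathbf u=s\mathbf c$ reads

$$
Tw\,c_1+(Sw-s)\,c_2=-(T\tilde u_1+S\tilde u_2).\tag{B3}
$$

Set $z=s_*-s+i\nu$, so that $|z|\ge|\nu|$, and set $X^2=|c_1|^2+|zc_2|^2$. Since $Sw-s=s_*-s+w(S-h)$, Eq. (B1) implies

$$
\begin{gathered}
|Sw-s-z|\le1.3\,\epsilon|z|,\qquad|Tw-i\omega|\le1.45\,\epsilon\sqrt{1+\omega^2},\\
\sqrt{|S|^2+|T|^2}\le1.5\sqrt{1+\omega^2}.
\end{gathered}
$$

Divide Eq. (B3) by $\sqrt{1+\omega^2}$ and take the $L^2(G)$ norm. By the definition of $\delta_1$, the leading part $i\omega c_1+zc_2$ contributes at least $\sqrt{\delta_1}\,X$. The errors contribute at most $2\epsilon X$. Therefore

$$
(\sqrt{\delta_1}-2\epsilon)X\le1.5\sqrt V .
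$$

As $2\epsilon\le0.15\sqrt{\delta_1}$, this gives $X\le2\sqrt{V/\delta_1}$. Together with $V\le\epsilon/3$, it gives $|c_1|^2\le4/30$, and hence $|c_2|\ge0.93$. Consequently,

$$
|\nu|\le2.2\sqrt{V/\delta_1},\qquad\|u_1\|\le1.05X+\sqrt V\le3\sqrt{V/\delta_1}.
$$

Substitution in Eq. (B2) gives $V+(s_*-s)\le4\epsilon V/\delta_1\le0.4V$, which contradicts $s<s_*$. Combined with Eq. (12), this proves Eq. (15).

**Large boxes.** At fixed $k$, the coefficients $\beta_{\mathbf q}$ do not depend on $L$ and $\epsilon_1\to0$. Thus $Q$ eventually contains only the shortest wavevectors. At fixed $d_0$, Eq. (A1) gives $\beta_{\mathbf q}/\beta_0=e^{-|\mathbf q|^2d_0^2/4}+o(1)$ uniformly in $\mathbf q$, so $\max_Q|\mathbf q|\to0$. In both cases, Eq. (14) holds for large $L$.

## Appendix C: Nonlinear stability and instability

The argument combines the Volterra approach to the Kuramoto model [16] with an energy estimate. Part (b) uses the bootstrap of Guo and Strauss [17].

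**A linear estimate.** Let $\Lambda\ge0$, and suppose that no $\Delta_{\mathbf q}$ vanishes in $\operatorname{Re}\lambda\ge\Lambda$. Define

$$
E_\Lambda(\tau)=\sup_{t\le\tau}e^{-2\Lambda t}\|g\|^2+\int_0^\tau e^{-2\Lambda t}\|\partial_\psi g\|^2dt .
$$

Regarding $\mathcal N$ in Eq. (5) as a given forcing, the claim is that

$$
E_\Lambda(\tau)\le C\left[\|g(0)\|^2+\int_0^\tau e^{-2\Lambda t}\|\mathcal N\|^2dt\right],\tag{C1}
$$

with $C$ independent of $\tau$.

To prove this, set $\mathcal N=0$ after time $\tau$. Let $g^0$ solve Eq. (5) with the same data and forcing, but without the term $\tfrac12\sigma_{\rm P}\mathcal FP\langle g\rangle$. Transport and rotation are skew-adjoint, so

$$
\frac{d}{dt}\|g^0\|^2+D\|\partial_\psi g^0\|^2\le\frac{\|\mathcal N\|^2}{D}.\tag{C2}
$$

This gives Eq. (C1) for $g^0$. Put $u=P\langle g\rangle$ and $u^0=P\langle g^0\rangle$, and note that $\|u^0\|\le\|\partial_\psi g^0\|$. By Duhamel's formula, their Laplace transforms satisfy

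$$
\hat u_{\mathbf q}=(1-s\chi_{\mathbf q})^{-1}\hat u^0_{\mathbf q}.
$$

The inverse is bounded uniformly in $\mathbf q$ and in $\operatorname{Re}\lambda\ge\Lambda$. Indeed, $|s|\le D/2$ for all but finitely many $\mathbf q$, and for the others the bound follows from the continuity and decay of $\chi_{\mathbf q}$.

By the Paley-Wiener and Plancherel theorems, $\int e^{-2\Lambda t}\|u\|^2dt\le C\int e^{-2\Lambda t}\|u^0\|^2dt$. The omitted term is the $\psi$-derivative of a function of norm at most $C\|u\|$. Treating it as additional forcing in Eq. (C2) proves Eq. (C1).

For the actual nonlinearity, the bound $0\le F\le1$ gives $\max|Z_n|\le\min\{\|g\|,\|\partial_\psi g\|\}$ for $n=1,2$. Since also $|Z_2|\le1$,

$$
\|\mathcal N\|\le C\|g\|\min\{\|g\|,\|\partial_\psi g\|\}.\tag{C3}
$$

**Part (a).** With $\Lambda=0$, Eqs. (C1) and (C3) give $E_0\le C\|g(0)\|^2+CE_0^2$. As $E_0$ is continuous in $\tau$, small data satisfy $E_0\le2C\|g(0)\|^2$ for all times. In particular, $\|Uf\|$ is square-integrable in time. Eq. (C2), applied to Eq. (2) from time $\tau$ onward, then shows that

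$$
\sup_{t\ge\tau}\|g(t)-e^{(t-\tau)\mathcal L}g(\tau)\|\to0\qquad(\tau\to\infty).
$$

For each $(\mathbf q,\omega)$, the operator $\mathcal L$ generates a compact contraction semigroup. An eigenfunction with an imaginary eigenvalue must be constant in $\psi$. This is impossible for $\mathbf q\ne0$, and is excluded by the normalization for $\mathbf q=0$. Each component therefore decays, and dominated convergence gives $e^{t\mathcal L}g(\tau)\to0$. Hence $\|g(t)\|\to0$.

**Part (b).** Choose a zero $\lambda_0$ with real part $\Lambda_0$, and a nonzero vector $\mathbf c$ with $s\chi_{\mathbf q}(\lambda_0)\mathbf c=\mathbf c$. If $\mathbf q=0$, take $\mathbf c$ proportional to one of $e^{\pm i\psi}$. Then

$$
g_{\rm lin}=\operatorname{Re}\left[e^{\lambda_0t+i\mathbf q\cdot\mathbf r}(\lambda_0-\mathcal L)^{-1}\mathbf c\right]
$$

solves the linearized equation. The energy identity bounds $(\lambda_0-\mathcal L)^{-1}\mathbf c$ in the Sobolev space $H^1$ of the angle, uniformly in $\omega$. Thus $1+\theta g_{\rm lin}(0)$ is an admissible density for small $\theta$. Moreover, $\|g_{\rm lin}\|\le C_0e^{\Lambda_0t}$, and the maximum of its $|Z_1|$ is at least $ce^{\Lambda_0t}$ for some $c>0$.

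Apply Eq. (C1) to $g-\theta g_{\rm lin}$ with $\Lambda=3\Lambda_0/2$. As long as $\|g\|\le2C_0\theta e^{\Lambda_0t}$, Eq. (C3) gives

$$
\|g-\theta g_{\rm lin}\|\le C(\theta e^{\Lambda_0t})^2 .
$$

By continuity, this bound persists until $\theta e^{\Lambda_0t}$ reaches a small constant $\theta_0$. At that time, $\max|Z_1|\ge c\theta_0-C\theta_0^2\ge c\theta_0/2$.

## Appendix D: The noiseless case

For $D=0$, the operator $\mathcal L=-2i\kappa\cos\psi-\omega\partial_\psi$ is skew-adjoint. Eqs. (8), (9) and (A2) remain valid for $\lambda>0$, so $\Delta_{\mathbf q}$ is real there.

Let $R=(\lambda-\mathcal L)^{-1}$. By the spectral theorem, $\|\lambda R\|\le1$, and $\lambda R$ converges strongly to the orthogonal projection onto $\ker\mathcal L$ as $\lambda\downarrow0$. For $\omega\neq0$, this kernel is spanned by $\exp[-i(2\kappa/\omega)\sin\psi]$. Its overlap with $\sqrt2\sin\psi$ has squared modulus $2J_1^2(2\kappa/\omega)$. By dominated convergence,

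$$
\lambda\chi_{22}\to2\langle J_1^2(2\kappa/\omega)\rangle>0 .\tag{D1}
$$

For the other entries, use $\mathcal L1=-2i\kappa\cos\psi$, which gives $R\cos\psi=(1-\lambda R1)/2i\kappa$. Hence $\|R\cos\psi\|\le1/\kappa$, and the same bound holds for $R^\dagger$. The off-diagonal entries of $\chi_{\mathbf q}$ are therefore $O(1)$. Taking the inner product of the same identity with $\cos\psi$ gives $\chi_{11}=O(\lambda)$. It follows that $\det\chi_{\mathbf q}=O(1)$, and

$$
\Delta_{\mathbf q}(\lambda)=1-s\chi_{22}+O(s\lambda+s^2).\tag{D2}
$$

For any $s>0$, this tends to $-\infty$ as $\lambda\downarrow0$. Since $\Delta_{\mathbf q}(+\infty)=1$, there is a positive zero. Every such zero satisfies $\lambda\le s$, because $\|\chi_{\mathbf q}\|\le1/\lambda$. Eqs. (D1) and (D2) then give Eq. (20) as $s\to0$.

## Appendix E: Bifurcation of the lanes

In this appendix, $q=q_1$. Functions depend on position only through $x$, an overbar denotes the average over $x$, and $L^2$ norms are taken at fixed $\omega$.

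**A fixed-point problem.** Let $H(x)$ be continuous, complex, $L$-periodic and odd. For each $\omega$, Eq. (2) with this prescribed field has a unique stationary probability measure, for the following reasons.

For $H=0$, the diffusion in $(x,\psi)$ satisfies Hörmander's bracket condition, and any point can be reached by steering $\psi$. It is therefore strong Feller and irreducible, so its transition probabilities at large times are mutually equivalent. Girsanov's theorem extends this equivalence to bounded $H$, and Doob's theorem gives uniqueness of the invariant measure [18]. Existence follows from the compactness of the torus. By Echeverría's theorem [19], the invariant measures are exactly the stationary weak solutions that are probability measures.

Uniqueness has two consequences. The measure is weakly continuous in $(H,\omega)$, and it is invariant under $(x,\psi)\mapsto(-x,\psi+\pi)$. Thus $\mu_1$ is odd and $\mu_2$ is even. In particular, the global order parameter vanishes.

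Since $F$ is Lipschitz, $\mathcal T(H)=Z_1+\sigma_{\rm R}Z_2Z_1^*$ is a continuous compact map on odd fields with the maximum norm. Solutions of $H=\sigma_{\rm P}\mathcal T(H)$ are stationary states of Eq. (2).

The moments are measures of total variation at most one, and they obey

$$
(in\omega-Dn^2)\mu_n=\frac{v_0}2\,\partial_x(\mu_{n+1}+\mu_{n-1})-\frac n2\left(H\mu_{n-1}-H^*\mu_{n+1}\right).\tag{E1}
$$

For $n=0$, this makes $\operatorname{Re}\mu_1$ constant. Being odd, it vanishes, so $\mu_1=ip$ with $p$ real.

**Estimates uniform in $\omega$.** Let $\mathcal R=\mathcal L^{-1}\partial_\psi$, with values in the functions of zero mean. The energy identity gives the first of the bounds

$$
\|\partial_\psi\mathcal Ry\|\le\|y\|/D,\qquad\|\mathcal Ry\|\le C(1+|\omega|)\|y\| .
$$

The second follows by solving Eq. (6), at $n=1$ and $\lambda=0$, for $g_0$ in each nonzero spatial mode.

Let $\alpha=\max|H|$ be small. Call $\omega$ *slow* if $\alpha(1+|\omega|)\le c$, for a small fixed $c$, and *fast* otherwise. For slow $\omega$, the equation $g=\mathcal R[U(1+g)]$ is a contraction in $L^2$. Its solution is $g=\sum_{j\ge1}g^{(j)}$, where

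$$
g^{(j)}=(\mathcal RU)^j1,\qquad\|\partial_\psi g^{(j)}\|\le C^j\alpha^j(1+|\omega|)^{j-1}.\tag{E2}
$$

The function $f=1+g$ is the probability measure found above. Indeed, the evolution preserves positivity and mass, so $|f|$ is also stationary, and uniqueness in $L^2$ forces $f\ge0$.

For fast $\omega$, Eq. (E1) gives $\max|\mathcal F\mu_n|\le C/|\omega|\le C\alpha$ for $n=1,2$. The moments of $g^{(1)}$ are $O(\alpha)$ for every $\omega$. For a Lorentzian, the fast frequencies have probability $O(\alpha)$, and the integral of $(1+|\omega|)G$ over the slow ones is $O(\ln\alpha^{-1})$. Therefore

$$
Z_n=Z_n^{\rm lin}[H]+O(\alpha^2\ln\alpha^{-1}),\qquad n=1,2,\tag{E3}
$$

where $Z_n^{\rm lin}$ is computed from $g^{(1)}$.

**Existence of the branch.** By Eq. (E3), the derivative of $\mathcal T$ at zero is the compact operator $Z_1^{\rm lin}$. By the calculation leading to Eq. (11), it annihilates $\sin nqx$. It multiplies $i\sin nqx$ by $\beta_{\mathbf q}/2s_*(\mathbf q)$, evaluated at $\mathbf q=(nq,0)$. The hypothesis on $Q$ makes the eigenvalue at $n=1$, namely $1/\sigma_\perp$, algebraically simple.

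Rabinowitz's theorem [20] applies to equations $H=\sigma\mathcal T(H)$ with $\mathcal T$ continuous, compact and differentiable at its zero $H=0$. It gives a continuum of nontrivial solutions bifurcating from each $\sigma$ whose reciprocal is an eigenvalue of $\mathcal T'(0)$ of odd algebraic multiplicity. This provides the required branch.

On the branch, write $H=ia\sin qx+\tilde H$, where $\tilde H$ has no component along $i\sin qx$. Near $\sigma_\perp$, the operator $1-\sigma_{\rm P}Z_1^{\rm lin}$ is invertible on such fields. Eq. (E3) then gives $\max|\tilde H|=O(a^2\ln|a|^{-1})$.

**The amplitude equation.** A product of two first spatial harmonics contains no first harmonic. By Eq. (E3), the component of $Z_2Z_1^*$ along $i\sin qx$ is thus $O(|a|^3\ln|a|^{-1})$. Projecting the fixed-point equation gives

$$
a=\sigma_{\rm P}\beta_1\langle A\rangle+o(a^2),\qquad A(\omega)=2\,\overline{p\sin qx}\equiv\frac{a}{2h(\omega)}+B(\omega),\tag{E4}
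$$

where $a/2h$ is the contribution of $g^{(1)}$.

For the same reason, $g^{(2)}$ contributes to $B$ only through $\tilde H$. For slow $\omega$, Eq. (E2) gives

$$
|B|\le C|a|^3(1+|\omega|)^2+C|a|^3\ln|a|^{-1}\,(1+|\omega|).\tag{E5}
$$

For fast $\omega$, Eq. (E1) gives $|B|\le C|a|$.

Now let $a\to0$ with $\xi=a\omega/(v_0qD)\ne0$ fixed, and let $\varrho$ be a weak limit point of $\mu_0$. Eq. (E1) shows that $\mu_n\to0$ weakly for $n\ge1$. Its case $n=2$ then shows that $\omega\mu_2\to0$ in the sense of distributions. Also, $\omega H\to iv_0qD\,\xi\sin qx$ uniformly.

In the case $n=1$, the real part and $\omega$ times the imaginary part give, respectively,

$$
\omega p\to-\frac{v_0}2\,\partial_x\varrho,\qquad\omega p\to\frac{v_0q\xi}2\,\varrho\sin qx .
$$

Hence $\varrho=e^{\xi\cos qx}/I_0(\xi)$, as stated in Result 4. Using $h\to D$ and $\overline{\varrho\sin^2qx}=\tfrac12(1-I_2/I_0)$,

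$$
\frac{B}{a}\to-\frac{I_2(\xi)}{2D\,I_0(\xi)} .\tag{E6}
$$

It remains to average over $G$. The second term of Eq. (E5) contributes $O(|a|^3\ln^2|a|^{-1})$, which is negligible. In the variable $\xi$, the rest of $|B/a|$ is bounded by $C\min\{1,(|a|+|\xi|)^2\}$.

The density of $G$ in this variable, divided by $|a|$, is bounded by $C(|a|+|\xi|)^{-2}$ and converges to $\gamma/(\pi v_0qD\xi^2)$. The product of the two bounds is at most $C\min\{1,\xi^{-2}\}$, which is integrable. Dominated convergence therefore gives

$$
\langle A\rangle=\frac{a}{2s_*}-\frac{c_0\,\gamma}{2\pi v_0qD^2}\,a|a|+o(a^2).
$$

Substituting this in Eq. (E4) and dividing by $a$ yields Eq. (21).

## References

1. T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen, and O. Shochet, Phys. Rev. Lett. **75**, 1226 (1995).
2. J. A. Acebrón, L. L. Bonilla, C. J. Pérez Vicente, F. Ritort, and R. Spigler, Rev. Mod. Phys. **77**, 137 (2005).
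3. S. H. Strogatz and R. E. Mirollo, J. Stat. Phys. **63**, 613 (1991).
4. B. Liebchen and D. Levis, Phys. Rev. Lett. **119**, 058002 (2017).
5. B. Bertoli, B. D. Goddard, and G. A. Pavliotis, "Critical coupling thresholds for tilted Kuramoto-Vicsek models with a confining potential," arXiv:2603.18185 (2026).
6. É. Bouin and A. Frouvelle, "Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles," arXiv:2604.05927 (2026).
7. D. Levis, I. Pagonabarraga, and B. Liebchen, Phys. Rev. Research **1**, 023026 (2019).
8. D. Levis and B. Liebchen, Phys. Rev. E **100**, 012406 (2019).
9. B. Ventejou, H. Chaté, R. Montagne, and X.-q. Shi, Phys. Rev. Lett. **127**, 238001 (2021).
10. Y. Wang, B. Ventéjou, H. Chaté, and X.-q. Shi, "Condensation and synchronization in aligning chiral active matter," arXiv:2407.00458 (2024).
11. D. Kushwaha, B. Maji, R. Pandit, and S. Mishra, "Competing chirality and alignment generate active turbulence," arXiv:2612.06001 (2026).
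12. P. S. Skardal and A. Arenas, Commun. Phys. **3**, 218 (2020).
13. D. Biswas, P. S. Burada, and P. Patra, "Synchronization transitions in ensembles of active particles with distance-dependent higher-order interactions," arXiv:2611.06088 (2026).
14. E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).
15. H. Risken, *The Fokker-Planck Equation*, 2nd ed. (Springer, 1989).
16. H. Dietert, J. Math. Pures Appl. **105**, 451 (2016); B. Fernandez, D. Gérard-Varet, and G. Giacomin, Ann. Henri Poincaré **17**, 1793 (2016).
17. Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).
18. G. Da Prato and J. Zabczyk, *Ergodicity for Infinite Dimensional Systems* (Cambridge University Press, 1996), Chap. 4.
19. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Chap. 4, Theorem 9.17.
20. P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).
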